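\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Oct}{\mathbb{O}}

\begin{document}

\title{$G_{2}$-torsion and the octonion composition law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nowhere-vanishing octonion section $V$ turns a $G_{2}$-structure $\varphi$
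into an isometric $G_{2}$-structure $\sigma_{V}(\varphi)$. Grigorian proved that
the torsion then changes like a connection $1$-form under a gauge
transformation. We give a short proof of this theorem by showing that it is the
first-order part of the pointwise identity $\sigma_{U}\sigma_{V}=\sigma_{UV}$.
That identity follows from one elementary lemma, which we prove. The argument
needs no spinors, no Moufang identities and no tensor contractions. We then
recover the covariance and curvature of the octonion covariant derivative, and
the variational meaning of divergence-free torsion.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of $G_{2}$-structures goes back to the work of Gray on vector cross
products \cite{Gray}, and to the classification of their torsion by Fern\'{a}ndez
and Gray \cite{FG}. A $G_{2}$-structure $\varphi$ on a $7$-manifold $M$
determines a metric and an orientation, but at each point a whole
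$\mathbb{R}P^{7}$ of $G_{2}$-structures shares these data. Bryant \cite{Bryant}
wrote down this family in terms of a function and a vector field. Grigorian
\cite{GrigOcto} combined the two into a section $V$ of the octonion bundle
$\Oct M=\mathbb{R}\oplus TM$, and showed that the torsions $T$ of $\varphi$ and
$T^{(V)}$ of the new structure $\sigma_{V}(\varphi)$ are related by
\begin{equation}
T^{(V)}=\Im\left(VTV^{-1}+V(\nabla V^{-1})\right). \label{intro}
\end{equation}
This is \cite[Theorem 7.2]{GrigOcto}, the central result of that paper. It is
the reason why the choice of a $G_{2}$-structure for a fixed metric can be
treated as a choice of gauge.

Several derivations of (\ref{intro}) are known. The original one finds the
octonion product of $\sigma_{V}(\varphi)$ through conjugation by a cube root of
$V$, and then differentiates this product in a long calculation with associators
\cite[Section 4 and Appendix A]{GrigOcto}. Dwivedi, Gianniotis and Karigiannis
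\cite[Lemma 2.9]{DGK} obtain the formula in components from contraction
identities, and omit the very long computation. The shortest proof known to us
is that of Bagaglini \cite[Lemmas 3--5]{Bagaglini}; see also
\cite[Section 8]{GrigOcto}. It represents $\varphi$ by a unit spinor $\xi$,
shows by Clifford algebra that $V\cdot\xi$ represents $\sigma_{V}(\varphi)$, and
differentiates $V\cdot\xi$ with the spin connection. It then relies on the
result of \cite{ACFH} that the derivative of a unit spinor gives the torsion of
the associated $3$-form. In the theory of loop bundles
\cite{GrigLoops,GrigCoulomb}, torsion is defined by differentiating a section
that plays the role of $\xi$, so the same translation is needed to return to
$\nabla\varphi$.

Our proof works directly with the defining equation
$\nabla_{X}\varphi=2T_{X}\hook\ast\varphi$. The observation is that its right
hand side is the linear term of Bryant's formula. Thus moving for a time $t$ in
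the direction $X$ changes $\varphi$, to first order, into
$\sigma_{1-tT_{X}}(\varphi)$. Since the maps $\sigma$ compose by octonion
multiplication, the theorem for unit $V$ reduces to
\begin{equation}
(V+t\nabla_{X}V)(1-tT_{X})=\bigl(1-tT^{(V)}_{X}\bigr)V+O(t^{2}). \label{idea}
\end{equation}
Each side has only two factors, so non-associativity does not enter. Of the
ingredients of the spinorial proof, only a pointwise algebraic lemma remains.
The spinor bundle, its connection with the Leibniz rule and metric
compatibility, and the comparison between two notions of torsion all drop out,
and no octonionic substitute for them is used.

In Section \ref{secOcto} we give the definitions and state the classical facts
that we need. In Section \ref{secIso} we prove the algebraic lemma and deduce
$\sigma_{U}\sigma_{V}=\sigma_{UV}$. These two statements are Lemma 8.1 and
Theorem 4.8 of \cite{GrigOcto}, and we prove them independently of that paper.
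The lemma is the octonionic counterpart of \cite[Lemma 4]{Bagaglini}; we shorten
the verification by separating the direction of $\Im V$ from its orthogonal
complement. The step from the lemma to the composition law is the formal rule
for modified loop products in \cite{GrigLoops}. This rule is recalled in
\cite[Section 2]{GrigCoulomb}, along with the related fact that the derivative
of a modified product is an associator. Such products also occur in
\cite{CP,AG}, and Sundelius \cite{Sundelius} has recently revisited their
relation to Bryant's formula. In Section \ref{secMain} we prove (\ref{intro}) by
the argument outlined above, which is the contribution of this paper. Section
\ref{secCons} gives brief proofs of the other gauge-theoretic statements of
\cite{GrigOcto}, and is not needed for the main theorem.

\begin{description}
\item[Conventions] Our signs and normalizations agree with \cite{GrigOcto}.
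Vectors and $1$-forms are identified by the metric, and $\hook$ inserts a vector
into the first argument of a form.
\end{description}

\section{$G_{2}$-structures and octonions}\label{secOcto}

Let $(M,g)$ be an oriented Riemannian $7$-manifold, with Levi-Civita connection
$\nabla$ and Hodge star $\ast$. These stay fixed throughout. By a
\emph{$G_{2}$-structure} we mean one that induces this metric and orientation,
that is, a $3$-form $\varphi$ which at each point equals
\begin{equation*}
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
\end{equation*}
in some oriented orthonormal coframe. Put $\psi=\ast\varphi$. The map
$\alpha\mapsto\alpha\hook\psi$ is injective, and the \emph{torsion} of $\varphi$
is the unique $TM$-valued $1$-form $T$ with
\begin{equation}
\nabla_{X}\varphi=2T_{X}\hook\psi \label{torsion}
\end{equation}
for all vectors $X$; see \cite[Definition 2.26]{Kar} for this definition, up to
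a constant factor.

\begin{definition}
The \emph{octonion bundle} is the orthogonal sum $\Oct M=\mathbb{R}\oplus TM$,
with projections $\Re$ and $\Im$ onto the two summands. The product defined by
$\varphi$ is the bilinear product with identity $1$ such that, for vectors
$\alpha,\beta,\gamma$,
\begin{equation}
\alpha\beta=-\langle\alpha,\beta\rangle+\alpha\times\beta,\qquad
\langle\alpha\times\beta,\gamma\rangle=\varphi(\alpha,\beta,\gamma).
\label{product}
\end{equation}
\end{definition}

Each fiber is the octonion algebra. We use two classical facts about it
\cite{HL,SW}: the norm is multiplicative, and the associator
$[A,B,C]=A(BC)-(AB)C$ is given by $\psi$. Precisely,
\begin{align}
|AB|&=|A|\,|B|, \label{norm}\\
[A,B,C]&=2\psi(\,\cdot\,,\Im A,\Im B,\Im C). \label{assoc}
\end{align}
The sign can be checked on $[e_{5},e_{6},e_{7}]=2e_{4}$. Polarizing (\ref{norm})
gives
\begin{equation}
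\langle AC,BC\rangle=\langle CA,CB\rangle=|C|^{2}\langle A,B\rangle.
\label{polar}
\end{equation}
Taking $B=1$ shows that left and right multiplication by a vector are
skew-adjoint. By (\ref{assoc}), the associator is alternating. Also, if
$V=v_{0}+v$ is nonzero, with $v_{0}=\Re V$ and $v=\Im V$, then right
multiplication by $V$ is inverted by right multiplication by
$V^{-1}=(v_{0}-v)/|V|^{2}$.

\section{Composition of isometric deformations}\label{secIso}

Everything in this section takes place at a single point of $M$.

\begin{definition}
For a nonzero octonion $V=v_{0}+v$ and a $3$-form $\chi$, let
\begin{equation}
\sigma_{V}(\chi)=\frac{1}{|V|^{2}}\Bigl((v_{0}^{2}-|v|^{2})\chi
-2v_{0}\,v\hook\ast\chi+2v\wedge(v\hook\chi)\Bigr). \label{sigma}
\end{equation}
\end{definition}

If $\varphi$ is a $G_{2}$-structure, then so is $\sigma_{V}(\varphi)$, with the
same metric and orientation \cite[Remark 4]{Bryant}; see also Remark
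\ref{remHurwitz}. We write $\circ_{V}$ for the product (\ref{product}) defined
by $\sigma_{V}(\varphi)$, and keep juxtaposition for the one defined by
$\varphi$.

\begin{lemma}\label{lemMain}
For all octonions $A,B$ and $V\neq0$,
\begin{equation}
(A\circ_{V}B)V=A(BV). \label{twist}
\end{equation}
\end{lemma}

\begin{proof}
The claim is trivial if $A$ or $B$ is real, and is unaffected by scaling $V$. So
let $A=\alpha$ and $B=\beta$ be vectors, and let $|V|=1$. By (\ref{polar}), it
suffices to pair both sides with $V$ and with $\gamma V$, for all vectors
$\gamma$. Pairing with $V$ gives $-\langle\alpha,\beta\rangle$ on both sides.
Pairing with $\gamma V$, we must show that $\sigma_{V}(\varphi)$ equals
\begin{equation*}
\theta(\alpha,\beta,\gamma)=\langle\alpha(\beta V),\gamma V\rangle.
\end{equation*}
Now $\theta$ vanishes for $\alpha=\beta$, since $\alpha(\alpha V)=-|\alpha|^{2}V$,
and for $\beta=\gamma$, by skew-adjointness. Hence $\theta$ is a $3$-form, and
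there are just two cases to check.

If $\beta=v$, then $\alpha(vV)=(\alpha v)V$, so
$\theta(\alpha,v,\gamma)=\varphi(\alpha,v,\gamma)$. This agrees with
(\ref{sigma}), which gives $v\hook\sigma_{V}(\varphi)=v\hook\varphi$.

If $\alpha,\beta,\gamma$ are orthogonal to $v$, then they anticommute with $v$.
As the associator is alternating, $\alpha(\beta v)=-\alpha(v\beta)=v(\alpha\beta)$.
Expanding $\theta$ in powers of $v_{0}$, we get
\begin{align*}
\theta(\alpha,\beta,\gamma)
&=v_{0}^{2}\langle\alpha\beta,\gamma\rangle
+v_{0}\langle\alpha(\beta v)-(\alpha\beta)v,\gamma\rangle
-\langle v(\alpha\beta),v\gamma\rangle\\
&=(v_{0}^{2}-|v|^{2})\varphi(\alpha,\beta,\gamma)
-2v_{0}\psi(v,\alpha,\beta,\gamma)
\end{align*}
by (\ref{assoc}) and (\ref{polar}). This again agrees with (\ref{sigma}).
\end{proof}

\begin{corollary}\label{corComp}
For all nonzero octonions $U$ and $V$,
\begin{equation}
\sigma_{U}(\sigma_{V}(\varphi))=\sigma_{UV}(\varphi). \label{comp}
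\end{equation}
\end{corollary}

\begin{proof}
Let $\bullet$ be the product defined by the left hand side. Lemma \ref{lemMain},
applied to $\sigma_{V}(\varphi)$, says that
$(A\bullet B)\circ_{V}U=A\circ_{V}(B\circ_{V}U)$. Multiplying on the right by
$V$ and using (\ref{twist}), we obtain $(A\bullet B)(UV)=A(B(UV))$. By the lemma
once more, $\bullet$ is $\circ_{UV}$, so the two $3$-forms coincide.
\end{proof}

\begin{remark}\label{remHurwitz}
The proof of Lemma \ref{lemMain} uses only that $\sigma_{V}(\varphi)$ is a
$3$-form, so it also yields the statement quoted from \cite{Bryant}. Indeed,
(\ref{twist}) gives $|A\circ_{V}B|=|A|\,|B|$, and Hurwitz's theorem then places
$\sigma_{V}(\varphi)$ in the $O(7)$-orbit of $\varphi$. It lies in the
$SO(7)$-orbit because $V$ can be joined to $1$ through nonzero octonions.
\end{remark}

\section{Transformation of the torsion}\label{secMain}

As in \cite{GrigOcto}, regard $T_{X}$ as an imaginary octonion, and put
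\begin{equation}
D_{X}A=\nabla_{X}A-AT_{X},\qquad \Ad_{V}A=(VA)V^{-1}, \label{defD}
\end{equation}
where $\nabla$ acts separately on the real and imaginary parts. In this section
$D$ is only an abbreviation.

\begin{theorem}[{\cite[Theorem 7.2]{GrigOcto}}]\label{thmMain}
Let $\varphi$ be a $G_{2}$-structure with torsion $T$, and let $V$ be a
nowhere-vanishing section of $\Oct M$. Then $\sigma_{V}(\varphi)$ has torsion
\begin{equation}
T^{(V)}=\Im\left(\Ad_{V}T+V(\nabla V^{-1})\right). \label{main1}
\end{equation}
If $|V|$ is constant, then
\begin{equation}
T^{(V)}=-(DV)V^{-1}. \label{main2}
\end{equation}
\end{theorem}

\begin{proof}
Fix a point and a tangent vector $X$ there. Let $t$ be a small real parameter,
and write $\equiv$ for equality up to $O(t^{2})$. For any octonion $A$ and
$3$-form $\chi$, we read off from (\ref{sigma}) that
\begin{equation}
\sigma_{1-tA}(\chi)\equiv\chi+2t\,(\Im A)\hook\ast\chi. \label{linear}
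\end{equation}
So the definition (\ref{torsion}) says that
$\varphi+t\nabla_{X}\varphi\equiv\sigma_{1-tT_{X}}(\varphi)$.

Put $\tilde{\varphi}=\sigma_{V}(\varphi)$ and $S=-(D_{X}V)V^{-1}$, so that
\begin{equation}
(V+t\nabla_{X}V)(1-tT_{X})\equiv V+tD_{X}V=(1-tS)V. \label{swap}
\end{equation}
Apart from $V$ and $\chi$, formula (\ref{sigma}) involves only the metric and
the Hodge star, which are parallel. The chain rule therefore gives the first
line of
\begin{align*}
\tilde{\varphi}+t\nabla_{X}\tilde{\varphi}
&\equiv\sigma_{V+t\nabla_{X}V}(\varphi+t\nabla_{X}\varphi)\\
&\equiv\sigma_{V+t\nabla_{X}V}\bigl(\sigma_{1-tT_{X}}(\varphi)\bigr)
&&\text{by (\ref{torsion}) and (\ref{linear})}\\
&\equiv\sigma_{1-tS}\bigl(\sigma_{V}(\varphi)\bigr)
&&\text{by (\ref{comp}) and (\ref{swap})}\\
&\equiv\tilde{\varphi}+2t\,(\Im S)\hook\ast\tilde{\varphi}
&&\text{by (\ref{linear}).}
\end{align*}
Comparing the coefficients of $t$, we conclude that $T^{(V)}_{X}=\Im S$.

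It remains to write this in the two stated forms. Differentiating $VV^{-1}=1$
gives $-(\nabla_{X}V)V^{-1}=V(\nabla_{X}V^{-1})$; the term containing
$\nabla_{X}\varphi$ vanishes because $\Im V$ and $\Im V^{-1}$ are proportional.
Thus $S=\Ad_{V}T_{X}+V(\nabla_{X}V^{-1})$, which proves (\ref{main1}). Finally,
$|V|^{2}\Re S=\langle SV,V\rangle=-\langle\nabla_{X}V,V\rangle$, since $VT_{X}$
is orthogonal to $V$. So $S$ is imaginary when $|V|$ is constant, which proves
(\ref{main2}).
\end{proof}

\begin{remark}
For $|V|=1$, multiplying out (\ref{main2}) gives
\begin{align*}
T^{(V)}_{X}={}&(v_{0}^{2}-|v|^{2})T_{X}+2v_{0}\,v\times T_{X}
+2\langle v,T_{X}\rangle v\\
&+(\nabla_{X}v_{0})v-v_{0}\nabla_{X}v+(\nabla_{X}v)\times v.
\end{align*}
This is \cite[Lemma 2.9]{DGK}. The $4$-form, torsion and vector field of that
paper are our $-\psi$, $-2T$ and $-v$.
\end{remark}

\section{Covariance, curvature and energy}\label{secCons}

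We now derive the remaining parts of the gauge-theoretic picture of
\cite[Sections 6, 7 and 10]{GrigOcto}.

\begin{proposition}
The connection $D$ preserves the metric of $\Oct M$, and
\begin{equation}
D(AB)=(\nabla A)B+A(DB). \label{leibniz}
\end{equation}
If $|V|=1$ and $\tilde{D}$ is the connection defined by $\sigma_{V}(\varphi)$,
then $(\tilde{D}A)V=D(AV)$.
\end{proposition}

\begin{proof}
Right multiplication by $T_{X}$ is skew-adjoint, so $D$ is metric. By
(\ref{torsion}), (\ref{product}) and (\ref{assoc}),
$\nabla(AB)=(\nabla A)B+A(\nabla B)-[A,B,T]$, and this rearranges to
(\ref{leibniz}). Lemma \ref{lemMain} and Theorem \ref{thmMain} then give
\begin{equation*}
(\tilde{D}A)V=(\nabla A)V-A(T^{(V)}V)=(\nabla A)V+A(DV),
\end{equation*}
which equals $D(AV)$.
\end{proof}

For vector fields $X,Y$, let $R=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$ and
$F=[D_{X},D_{Y}]-D_{[X,Y]}$. With $\{e_{i}\}$ an orthonormal frame, set
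\begin{equation*}
d_{D}T(X,Y)=D_{X}T_{Y}-D_{Y}T_{X}-T_{[X,Y]},\qquad
\pi_{7}\Riem(X,Y)=\sum_{i}(Re_{i})\times e_{i}.
\end{equation*}
The next proof adapts the usual computation of spinor curvature \cite{LM}.

\begin{proposition}
We have $d_{D}T=\frac{1}{4}\pi_{7}\Riem$ and $FA=RA-A\,d_{D}T(X,Y)$.
\end{proposition}

\begin{proof}
Since $D1=-T$, we have $F1=-d_{D}T(X,Y)$. Applying (\ref{leibniz}) twice gives
\begin{equation}
F(AB)=(RA)B+A(FB), \label{Frule}
\end{equation}
and $B=1$ yields the second claim. The operator
$F_{0}B=\frac{1}{4}\sum_{i}e_{i}((Re_{i})B)$ also satisfies (\ref{Frule}), by two
uses of $\alpha(\beta B)+\beta(\alpha B)=-2\langle\alpha,\beta\rangle B$. Hence
$F-F_{0}$ commutes with all left multiplications. It is therefore right
multiplication by $N=F1-F_{0}1$, and $[A,B,N]=0$ for all $A,B$. By
(\ref{assoc}), $N$ is real. But $F1$ and $F_{0}1$ are imaginary, because $F$ and
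$R$ are skew-adjoint. So $F1=F_{0}1$, which is the first claim.
\end{proof}

\begin{corollary}
Let $M$ be closed. A unit section $V$ is a critical point of
$\mathcal{E}(V)=\frac{1}{2}\int_{M}|T^{(V)}|^{2}\vol$ among unit sections if and
only if $\dive T^{(V)}=0$, where $\dive T=\sum_{i}(\nabla_{e_{i}}T)_{e_{i}}$.
\end{corollary}

\begin{proof}
By Corollary \ref{corComp}, we may take $\sigma_{V}(\varphi)$ as the reference
structure, and so assume $V=1$. A variation $U_{t}$ of $1$ through unit sections
has as its initial velocity a vector field $w$, and every $w$ occurs. By
(\ref{main2}), $\mathcal{E}(U_{t})=\frac{1}{2}\int_{M}|DU_{t}|^{2}\vol$. Since
$\langle wT_{X},T_{X}\rangle=0$, its derivative at $t=0$ is
\begin{equation*}
\int_{M}\langle Dw,D1\rangle\vol=-\int_{M}\langle\nabla w,T\rangle\vol
=\int_{M}\langle w,\dive T\rangle\vol.
\end{equation*}
This vanishes for all $w$ exactly when $\dive T=0$.
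\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{thmMain} does not use that $\nabla$ is torsion-free,
or that it acts on a tangent bundle. The theorem therefore holds for any metric
connection on an oriented Euclidean vector bundle of rank $7$ with a
$G_{2}$-structure, over a base of any dimension. For example, pull $TM$ back to
$M\times\mathbb{R}$ and differentiate in the direction of the second factor. For
a family $V_{s}$ of unit sections and $\varphi_{s}=\sigma_{V_{s}}(\varphi)$, we
find that $\partial_{s}\varphi_{s}=2w_{s}\hook\ast\varphi_{s}$ if and only if
$\partial_{s}V_{s}=-w_{s}V_{s}$. Thus the same argument also gives the
translation between isometric flows of $3$-forms and flows of octonion sections,
which is computed in components in \cite[Proposition 2.8]{DGK}.

\end{document}
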